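\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\overline{\mathscr{T}}{}^{\wedge}}
\newcommand{\Cob}{\widehat{\Omega}}
\newcommand{\Bs}{\widehat{\mathrm{B}}}
\newcommand{\Bh}{\widehat{\mathrm{B}}_\iota}
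\newcommand{\Op}{\mathsf{curv}~\mathsf{abs}~\mathsf{pOp}}
\newcommand{\Opc}{\Op^{\mathsf{comp}}}
\newcommand{\Cs}{\mathsf{dg}~\mathsf{upCoop}}
\newcommand{\Ch}{\mathsf{upCoop}_\infty}
\newcommand{\ucom}{u\mathcal{C}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\id}{\mathrm{id}}

\title{Curved absolute operads, homotopy cooperads and strict cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M70; Secondary 18N40, 16T15.}
\keywords{Curved operads, counital cooperads, Koszul duality, model categories.}

\begin{document}

\begin{abstract}
Roca i Lucio endowed complete curved absolute operads with a model structure, transferred from counital cooperads up to homotopy. He expected the complete Bar-Cobar adjunction to be a Quillen equivalence, and asked what happens if strict counital cooperads are used instead. We prove the Quillen equivalence, and we remove the completeness hypothesis. We then settle the strict case. Over any field, strict counital cooperads carry no model structure whose weak equivalences are the quasi-isomorphisms, whatever the cofibrations. In characteristic zero, the strict complete Bar construction nevertheless creates a model structure on curved absolute operads. It has strictly more weak equivalences than the first one, and the strict adjunction is not an equivalence of homotopy theories. It becomes one on cooperads whose homology is finite dimensional in each arity.
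\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} A curved operad has no homology, so its weak equivalences have to come from elsewhere. Bellier-Millès and Drummond-Cole \cite{BD} obtain them from an auxiliary filtration. Another source is Koszul duality, which trades curvature for units. In this way Le Grignou \cite{LG} showed that conilpotent curved cooperads model the homotopy theory of unital operads. For coalgebras which are not conilpotent, the corresponding theory is due to Le Grignou and Lejay \cite{LGL}: coalgebras over a cofibrant operad are Quillen equivalent to \textit{complete} curved algebras over its Koszul dual cooperad. This theory has since been extended to positive characteristic \cite{LGR} and compared with its $\infty$-categorical counterpart \cite{PRY1,PRY2}.

\medskip

Roca i Lucio \cite{RiL} carried these ideas over to operads themselves. Over a field of characteristic zero, he introduced \textit{curved absolute operads}, in which infinite series of trees can be composed, and he constructed two adjunctions
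\[
\Cob:\Cs\rightleftarrows\Opc:\Bs~,\qquad \Cob:\Ch\rightleftarrows\Opc:\Bh~.
\]
The first involves strict counital cooperads, the second counital cooperads up to homotopy. His main homotopical result \cite[Theorem 7.16]{RiL} transfers a model structure to complete curved absolute operads along the second one. Three questions are left open in \cite[Remark 7.23]{RiL}. Is the second adjunction a Quillen equivalence? Can strict cooperads be given a model structure, to be transferred along the first one? Would the two resulting structures agree?

\medskip

\textbf{Main results.} We answer these three questions. Our first result strengthens \cite[Theorem 7.16]{RiL}: completeness is dropped, the fibrations are determined, and the adjunction becomes an equivalence.

\begin{theoremintro}[Theorems \ref{thm:transfer} and \ref{thm:equivalence}]\label{A}
The category of all curved absolute operads has a combinatorial model structure whose fibrations are the surjections and whose weak equivalences are created by $\Bh$. The adjunction
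\[
\Cob:\Ch\rightleftarrows\Op:\Bh
\]
is a Quillen equivalence. The same holds for complete curved absolute operads, where this model structure is the one of \cite{RiL}.
\end{theoremintro}

The complete case is the operadic analogue of the theorem of Le Grignou and Lejay, whose proof \cite{RiL} proposes to adapt. We argue instead from the universal property of $\Bh$ alone, which is why completeness plays no role.

\medskip

One would like the same theorem for strict cooperads, since the Koszul resolutions used in practice come from the strict adjunction. It is already impossible to state it.

\begin{theoremintro}[Theorem \ref{thm:nomodel} and Proposition \ref{prop:reduced}]\label{B}
Over any field, the category $\Cs$ has no model structure whose weak equivalences are the quasi-isomorphisms. Its full subcategory of cooperads with $\C(0)=0$ has one.
\end{theoremintro}

The underlying obstruction is the lack of a cocommutative interval, which is known to rule out the \textit{transferred} structure on cocommutative coalgebras \cite{LGL}; see also \cite{CLM}. Theorem \ref{B} makes no assumption on the cofibrations. Although there is thus no model structure to transfer, the transferred structure exists.

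\begin{theoremintro}[Theorems \ref{thm:transfer} and \ref{thm:comparison}]\label{C}
Curved absolute operads, complete or not, have a second combinatorial model structure, whose fibrations are the surjections and whose weak equivalences are created by the strict complete Bar construction $\Bs$. It has strictly more weak equivalences than the structure of Theorem \ref{A}. Moreover, the unit $\C\to\Bs\Cob\C$ is not always a quasi-isomorphism.
\end{theoremintro}

Both counterexamples come from one power series in infinitely many variables which is not a finite sum of products. They live in arity one, where the excessive rigidity of strict coalgebras is pointed out in \cite{PRY1,PRY2}. Under a finiteness condition, all these differences disappear.

\begin{theoremintro}[Theorem \ref{thm:finite} and Corollary \ref{cor:finite}]\label{D}
On objects whose homology is finite dimensional in each arity, strict counital cooperads and counital cooperads up to homotopy have equivalent homotopy theories, and the unit $\C\to\Bs\Cob\C$ is a quasi-isomorphism.
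\end{theoremintro}

No connectivity or conilpotency is assumed, and nullary operations are allowed. This covers $\ucom^*$ and $u\mathcal{A}ss^*$, whose complete Cobar constructions encode curved $\mathcal{L}_\infty$- and $\mathcal{A}_\infty$-algebras. We do not characterize all the cooperads for which the strict unit is a quasi-isomorphism.

\subsection*{Layout}
Section \ref{sec:recollections} fixes the definitions. Section \ref{sec:cylinders} studies cylinders for strict cooperads and proves Theorem \ref{B}. Section \ref{sec:transfer} constructs both model structures at once, and Section \ref{sec:equivalence} proves the Quillen equivalence. The counterexamples are in Section \ref{sec:comparison} and the rectification theorem is in Section \ref{sec:finite}. The appendix constructs a resolution needed in Section \ref{sec:comparison}.

\subsection*{Conventions}
The ground field $\kk$ has characteristic zero, except in Section \ref{sec:cylinders} and Remark \ref{rem:charp}. Complexes are unbounded and homologically graded, and $\Sy$-modules have components in all arities $n\geq0$. An $\Sy$-module is \textit{finite} if it has finite total dimension in each arity. An \textit{acyclic injection} is an injective quasi-isomorphism. We write RLP for the right lifting property. Cooperads and absolute operads are partial ones, and we omit this adjective. Numbered references to \cite{RiL} follow its arXiv version. Other conventions are those of \cite{LV}.

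\section{Recollections on curved absolute operads and counital cooperads}\label{sec:recollections}
In this section, we recall the objects of \cite{RiL} in the form in which we use them, and we extend the two complete Bar constructions to operads which need not be complete.

\subsection{Curved absolute operads}
For a graded $\Sy$-module $M$, let $\mathscr{T}_w(M)$ be the part of the free operad spanned by trees with $w$ vertices. Substitution of trees makes $\T(M)=\prod_{w\geq1}\mathscr{T}_w(M)$ a monad. Its algebras $(\PP,\gamma)$ are the \textit{absolute operads}. Let $F_w\PP$ be the image under $\gamma$ of the series of trees with at least $w$ vertices. One calls $\PP$ \textit{complete} if $\bigcap_wF_w\PP=0$.

Given a morphism $f:\PP\to\Q$, an \textit{$f$-derivation} is a homogeneous map $\delta$ such that $f+\varepsilon\delta$ is a morphism to $\kk[\varepsilon]/(\varepsilon^2)\otimes\Q$, where $|\varepsilon|=-|\delta|$. Morphisms and $f$-derivations out of $\T(M)$ are freely determined by their values on $M$. A morphism $\T(M)\to\T(N)$ is invertible as soon as its one-vertex component $M\to N$ is. We call this a \textit{change of generators}.

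\begin{Definition}[Curved absolute operad]
A \textit{curved absolute operad} is an absolute operad $\PP$ with a derivation $d$ of degree $-1$ and an element $\theta\in\PP(1)_{-2}$ such that $d\theta=0$ and
\[
d^2x=[\theta,x]=\theta\circ_1x-\sum_ix\circ_i\theta~.
\]
Morphisms preserve $d$ and $\theta$. A \textit{graded morphism} is only required to preserve $\theta$.
\end{Definition}

The \textit{defect} $\delta=df-fd$ of a graded morphism $f$ is an $f$-derivation, and
\begin{equation}\label{eq:defect}
d\delta+\delta d=d^2f-fd^2=0~.
\end{equation}

\begin{Remark}
These objects are the curved $c\mathcal{O}^\vee$-algebras of \cite{RiL}. The curvature has weight one in their canonical filtration, because it is itself a structural operation. We do not require $\theta\in F_2\PP$, since this fails for complete Cobar constructions.
\end{Remark}

The category $\Op$ is a many-sorted variety with operations of countable arity, so it is locally presentable \cite{AR}. The full subcategory $\Opc$ is reflective, with reflector $\PP\mapsto\PP/\bigcap_wF_w\PP$. It is closed under $\aleph_1$-filtered colimits, since membership in $\bigcap_wF_w\PP$ is witnessed by countably many elements. So it is locally presentable as well.

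\subsection{Counital cooperads and complete Bar-Cobar adjunctions}
Let $\nu$ be a generator of arity $1$ and degree $-2$. We write
\[
\T(V\oplus\nu)=V\oplus\Dec(V)~,\qquad \Dec(V)=\kk\nu\oplus\prod_{w\geq2}\mathscr{T}_w(V\oplus\nu)~,
\]
and we denote by $x_\dec$ the second component of an element $x$.

\begin{Definition}[Homotopy cooperad]
A counital cooperad up to homotopy, or \textit{homotopy cooperad}, is a graded $\Sy$-module $\C$ together with a curved absolute operad of the form
\[
\Cob\C=\big(\T(V_\C\oplus\nu),d,\nu\big)~,\qquad V_\C=s^{-1}\C~.
\]
A morphism $\C\to\D$ is a morphism $\Cob\C\to\Cob\D$ which sends $V_\C$ into $V_\D$.
\end{Definition}

The component $d_1:V_\C\to V_\C$ of $d$ squares to zero and gives the differential of $\C$. A \textit{strict cooperad} is a dg $\Sy$-module with a counit $\epsilon:\C(1)\to\kk$ and maps $\Delta_i:\C(n+k-1)\to\C(n)\otimes\C(k)$ satisfying the duals of the axioms of a unital operad. Strict cooperads form a full subcategory of $\Ch$. For them, $(ds^{-1}c)_\dec$ is $\pm\epsilon(c)\nu$ plus a \textit{finite} sum of two-vertex trees. We use the following result.

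\begin{theorem}[{\cite[Theorem 7.13]{RiL}}]\label{thm:RiL}
The category $\Ch$ has a model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms.
\end{theorem}

\begin{lemma}\label{lem:presentable}
Let $\mathsf{C}$ be $\Ch$ or $\Cs$.
\begin{enumerate}
\item A strict cooperad is the filtered union of its finite sub-cooperads.
\item The category $\mathsf{C}$ is locally presentable and its colimits are computed in dg $\Sy$-modules. Its injections are generated by a set under pushouts and transfinite compositions.
\item The functor $\Cob:\mathsf{C}\to\Op$ has a right adjoint.
\end{enumerate}
For strict cooperads, \textup{(1)} and \textup{(2)} hold over any field.
\end{lemma}

\begin{proof}
(1) Let $c\in\C(n)$ be homogeneous. Decompose $c$ along a tree and apply linear forms at all vertices but one. By coassociativity, the elements so obtained span a graded sub-cooperad $\C'$ containing $c$. If the remaining vertex has arity $m$, we may contract all the edges not adjacent to it. This leaves a tree with $n$ leaves and at most $m+2$ vertices. There are finitely many such trees, so $\C'$ is finite, and so is the dg sub-cooperad $\C'+d\C'$.

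(2) The structure maps and the relations are natural maps out of the underlying $\Sy$-module, so colimits are computed there. A series involves countably many elements. Hence every object is the $\aleph_1$-filtered union of its sub-objects of countable dimension, and these are $\aleph_1$-presentable. Sums and intersections of two sub-objects are sub-objects. So an injection is a transfinite composite of inclusions $\C\subset\C+\D$ with $\D$ of countable dimension, and these are pushouts of $\C\cap\D\subset\D$.

(3) A morphism $\Cob\C\to\PP$ is a map $V_\C\to\PP$ whose defect vanishes on $V_\C$. The defect is natural in $\C$, so $\Cob$ preserves colimits, and the adjoint functor theorem applies.
\end{proof}

We denote the right adjoints by $\Bh$ and $\Bs$. On complete operads they are the functors of \cite{RiL}, by uniqueness of adjoints. Adjunction gives a natural morphism $\Bs\PP\to\Bh\PP$. We call $f$ an \textit{$\iota$-equivalence} if $\Bh f$ is a quasi-isomorphism, and a \textit{$\kappa$-equivalence} if $\Bs f$ is one.

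\begin{Definition}[Indecomposables]
The complex of \textit{indecomposables} of $\PP$ is $\Ind\,\PP=\PP/(F_2\PP+\kk\theta)$.
\end{Definition}

We have $\Ind\,\Cob\C=V_\C$. The counit $\xi:\Cob\Bh\PP\to\PP$ therefore induces a natural chain map
\[
\lambda_\PP:V_{\Bh\PP}\longrightarrow\Ind\,\PP~,
\]
through which $\Ind f$ factors for every $f:\Cob\C\to\PP$.

\section{Cylinders for strict counital cooperads}\label{sec:cylinders}
In this section $\kk$ is any field. We show that every strict cooperad has a weak cylinder, in the sense of Henry \cite{Henry}. This is enough to recognize acyclic fibrations with fibrant target. Comparing it with the cylinder that a model structure would provide then gives Theorem \ref{B}.

\subsection{A weak cylinder}
Let $N$ be the complex with basis $e_0,e_1$ in degree $0$ and $u$ in degree $-1$, where $de_1=u=-de_0$. Put $1=e_0+e_1$, and let $\mathrm{ev}_i:N\to\kk$ be the coefficient of $e_i$. Define finite sub-operads $\E\subset\J\subset\mathrm{End}_N$ by
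\begin{align*}
\J(n)&=\{f:N^{\otimes n}\to N~|~\mathrm{ev}_if=\pi_i(f)\,\mathrm{ev}_i^{\otimes n}\text{ for scalars }\pi_0(f),\pi_1(f)\}~,\\
\E(n)&=\{f\in\J(n)~|~f(1^{\otimes n})\in\kk1\}~.
\end{align*}
The maps $\pi_i$ are morphisms of dg operads to $\ucom$, where $\ucom(n)=\kk$ for all $n\geq0$.

\begin{lemma}\label{lem:cylinder}
Every strict cooperad $\C$ fits in a diagram of strict cooperads
\[
\C\oplus\C\xrightarrow{(i_0,i_1)}\C\otimes\J^*\xrightarrow{~r~}\C\otimes\E^*\xleftarrow{~k~}\C~,
\]
where $(i_0,i_1)$ is injective, $r$ is a quasi-isomorphism, $k$ is an acyclic injection, and $ri_0=ri_1=k$.
\end{lemma}

\begin{proof}
The elements $e_i\,\mathrm{ev}_i^{\otimes n}$ show that $(\pi_0,\pi_1)$ is surjective. Up to a shift, the kernel of $\pi_0$ in arity $n$ is the cone of the quasi-isomorphism $\kk\to(N^{\otimes n})^*$ given by $\mathrm{ev}_1^{\otimes n}$. So $\pi_0$ is a quasi-isomorphism. On $\E$ the maps $\pi_0$ and $\pi_1$ agree and are surjective, with acyclic kernel $\Hom(N^{\otimes n}/\kk1^{\otimes n},\kk u)$. Dualize, and take the arity-wise tensor product with $\C$.
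\end{proof}

Call a strict cooperad $\Y$ \textit{fibrant} if morphisms to $\Y$ extend along acyclic injections.

\begin{Proposition}\label{prop:acyclicfib}
Let $p:\X\to\Y$ be a morphism of strict cooperads with $\Y$ fibrant. Then $p$ has the RLP against injections if and only if it is a quasi-isomorphism with the RLP against acyclic injections.
\end{Proposition}

\begin{proof}
If $p$ has the RLP against injections, it has a section $\sigma$. Extend $p$ along $k$ to $p':\X\otimes\E^*\to\Y$, and lift $p'r$ to $H:\X\otimes\J^*\to\X$ with $Hi_0=\id$ and $Hi_1=\sigma p$. Since $i_0$ and $i_1$ agree in homology, $p$ is a quasi-isomorphism.

Conversely, the small object argument factors $p$ as an injection $j$ followed by a morphism $q$ with the RLP against injections. By the first part $q$ is a quasi-isomorphism, so $j$ is acyclic. Hence $p$ is a retract of $q$.
\end{proof}

\subsection{Non-existence of a model structure}
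The next lemma is a form of the observation of Le Grignou and Lejay \cite{LGL} that there is no cocommutative interval.

\begin{lemma}\label{lem:grouplike}
Let $K$ be a counital cocommutative dg coalgebra over an algebraically closed field, whose counit is a quasi-isomorphism. Then $K$ contains exactly one group-like cycle.
\end{lemma}

\begin{proof}
The coalgebra $K$ is the filtered union of its finite dimensional dg sub-coalgebras $K'$. In the commutative dg algebra $B=(K')^*$, every idempotent $e$ is a cycle, because $(1-2e)de=0$ and $(1-2e)^2=1$.

Choose $K'$ containing a cycle of counit $1$. Then $1\in B$ is not a boundary, so some primitive idempotent $e\in B_0$ is not a boundary. No boundary $db$ of degree $0$ is invertible in $eB$, since otherwise $e=d((db)^{-1}b)$. The elements of non-zero degree are nilpotent. Together with the maximal ideal of $eB_0$, they therefore span a dg ideal of codimension one in $eB$. This gives a group-like cycle.

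Two group-like cycles $g\neq g'$ would satisfy $g-g'=dz$ for some $z$. Choose $K'$ containing $g,g',z$. Distinct characters of the Artinian algebra $B_0$ are separated by an idempotent $e$, whereas $e(dz)=0$.
\end{proof}

\begin{theorem}\label{thm:nomodel}
There is no model structure on $\Cs$ whose weak equivalences are the quasi-isomorphisms.
\end{theorem}

\begin{proof}
A morphism $q:\C\to\ucom^*$ makes $\C(0)$ a counital cocommutative dg coalgebra, naturally in $(\C,q)$. Its counit is $q(0)$, and its coproduct is the decomposition $\C(0)\to\C(2)\otimes\C(0)^{\otimes2}$ followed by $q(2)$. The axioms are dual to the fact that the nullary part of an operad under $\ucom$ is a commutative algebra.

Suppose that such a model structure exists. Choose a cofibrant replacement $\C\to\ucom^*$. Factor the codiagonal of $\C$ as a cofibration $(j_0,j_1):\C\oplus\C\to\D$ followed by a quasi-isomorphism. After extending scalars to an algebraic closure, Lemma \ref{lem:grouplike} applies to $\C(0)$ and to $\D(0)$. The group-like cycle $g\in\C(0)\otimes\overline{\kk}$ thus satisfies $j_0g=j_1g$.

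Put $\X=\C\otimes\J^*$, and choose an acyclic cofibration $t:\X\to\Y$ whose target is fibrant in the given model structure. By Lemma \ref{lem:cylinder}, $ti_0$ and $ti_1$ are equal in the homotopy category. Their source is cofibrant and their target is fibrant, so $(ti_0,ti_1)$ extends to $\D$. Consequently
\begin{equation}\label{eq:collapse}
ti_0g=ti_1g~.
\end{equation}

Let $\X'$ be the coequalizer of $i_0,i_1$ and $\Y'$ that of $ti_0,ti_1$. The morphism $\X'\to\Y'$ is a pushout of $t$, hence a quasi-isomorphism. Let $M$ be the kernel of $ti_0-ti_1$. Since $i_0-i_1$ is injective, we have a morphism between the exact sequences of dg $\Sy$-modules
\[
0\to\C\to\X\to\X'\to0\qquad\text{and}\qquad0\to\C/M\to\Y\to\Y'\to0~.
\]
By the five lemma, $\C\to\C/M$ is a quasi-isomorphism. By \eqref{eq:collapse} it kills $g$. This is absurd, because the cycle $g$ has counit $1$ and so is not a boundary.
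\end{proof}

The nullary operations are the only obstruction. This follows by dualizing the argument of Berger and Moerdijk \cite{BM} for reduced operads.

\begin{Proposition}\label{prop:reduced}
Strict cooperads with $\C(0)=0$ form a model category, with the injections as cofibrations and the quasi-isomorphisms as weak equivalences.
\end{Proposition}

\begin{proof}
The cellular chains $I$ on $[0,1]$ form a commutative bialgebra, whose product is induced by the maximum. As in \cite{BM}, the complexes $T(n)=I^{\otimes n}$ for $n\geq1$ form a cooperad: $\Delta_i$ comultiplies the factors in a block and multiplies their left halves together. The two endpoints are idempotent and group-like. Together with the counit of $I$, they give a factorization $\C\oplus\C\to\C\otimes T\to\C$ of the codiagonal into an injection and a quasi-isomorphism. Such cylinders suffice to left-induce the injective model structure of dg $\Sy$-modules to a locally presentable category, since all objects are cofibrant \cite[Theorem 2.2.1]{HKRS}, \cite{GKR}.
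\end{proof}

\section{Free extensions and transfer of model structures}\label{sec:transfer}
In this section $\mathsf{A}$ is either $\Op$ or $\Opc$. We describe the morphisms which will be the acyclic cofibrations of both model structures, and we show that they are acyclic.

\subsection{Free extensions}

\begin{Definition}[Free extension]
Let $\PP$ be in $\mathsf{A}$ and let $U$ be a graded $\Sy$-module. The \textit{free extension} $\PP\to\PP\langle U\rangle$ is the object of $\mathsf{A}$ under $\PP$ whose morphisms to $\Q$ are the degree zero maps $U\to\Q$. The zero map defines a retraction $\rho:\PP\langle U\rangle\to\PP$.
\end{Definition}

\begin{lemma}\label{lem:free}
Let $Y=U\oplus s^{-1}U$. The absolute operad underlying $\PP\langle U\rangle$ is the coproduct $\PP\sqcup\T(Y)$, with $du=s^{-1}u$. It decomposes as a product $\prod_{j\geq0}\PP_j$, with $\PP_0=\PP$. Put $G^j=\prod_{i\geq j}\PP_i$. Then:
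\begin{enumerate}
\item the map $\gamma$ sends series of trees whose labels have total filtration at least $j$ into $G^j$, and $dG^j\subset G^j$;
\item there is a derivation $h$ of degree $1$, with $h\PP=0$ and $hG^j\subset G^j$, such that $dh+hd$ multiplies the $j$-th component by $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Derivations of a coproduct may be prescribed on each factor. Extend $d$ by $du=s^{-1}u$ and $d(s^{-1}u)=[\theta,u]$. The derivations $d^2$ and $[\theta,-]$ agree on $\PP$ and on $Y$, so they are equal, and the universal property is clear. Let $h$ vanish on $\PP$ and on $U$, and send $s^{-1}u$ to $u$. Then $dh+hd$ is the derivation which is zero on $\PP$ and the identity on $Y$.

Each $\mathscr{T}_w$ preserves reflexive coequalizers, and products of vector spaces are exact. So $\T$ preserves reflexive coequalizers. Among all absolute operads, the coproduct is therefore the coequalizer, computed in $\Sy$-modules, of
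\[
\T\big(\T(\PP)\oplus Y\big)\rightrightarrows\T(\PP\oplus Y)~.
\]
Both terms are products over the number $j$ of vertices labeled in $Y$, and both arrows are products of maps. Hence the coequalizer is a product over $j$. Its filtration $F_w$ is the image of $F_w\T(\PP\oplus Y)$, which is also a product over $j$. So the complete quotient decomposes in the same way, which treats the case $\mathsf{A}=\Opc$.

Finally, $\gamma$, $d$ and $h$ are induced from $\T(\PP\oplus Y)$, where they respect the number of vertices in $Y$. This gives (1) and (2).
\end{proof}

Thus $\PP\langle U\rangle$ is complete for the filtration $G$, even when it is not a complete absolute operad. This is all that the next proof needs.

\begin{Proposition}\label{prop:retraction}
The retraction $\rho$ has the RLP against $\Cob\C\to\Cob\D$ for every injection $\C\to\D$ of homotopy cooperads.
\end{Proposition}

\begin{proof}
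Write $V_\D=V_\C\oplus W$. Let $f:\Cob\C\to\PP\langle U\rangle$ and $g:\Cob\D\to\PP$ form a commutative square. We construct graded lifts $\varphi_j$ of this square whose defect $\delta_j$ takes values in $G^j$. For $j=1$, extend $f$ by the map $g:W\to\PP\subset\PP\langle U\rangle$.

Given $\varphi_j$, let $\varphi_{j+1}$ agree with $\varphi_j-\frac1jh\delta_j$ on generators. It is again a graded lift, because $\delta_j$ vanishes on $\Cob\C$ and $h$ takes values in $G^1$. Modulo $G^{j+1}$, the map $h\delta_j$ is a $\varphi_j$-derivation with values in $G^j$. Since $2j\geq j+1$, the map $\varphi_j-\frac1jh\delta_j$ is a graded morphism modulo $G^{j+1}$, so it is congruent to $\varphi_{j+1}$ everywhere. By \eqref{eq:defect},
\[
\delta_{j+1}\equiv\delta_j-\tfrac1j(dh\delta_j-h\delta_jd)=\delta_j-\tfrac1j(dh+hd)\delta_j\equiv0\pmod{G^{j+1}}~.
\]
The $\varphi_j$ converge on generators. The limit is a graded lift congruent to $\varphi_j$ modulo $G^j$ for all $j$, so its defect is zero.
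\end{proof}

\begin{lemma}\label{lem:acyclic}
If $\C\to\D$ is an acyclic injection, then $\Cob\C\to\Cob\D$ is a free extension.
\end{lemma}

\begin{proof}
Write $V_\D=V_\C\oplus U\oplus d_1U$, with $d_1$ injective on $U$. The induced morphism $(\Cob\C)\langle U\rangle\to\Cob\D$ is a change of generators.
\end{proof}

\subsection{The two model structures}

\begin{theorem}[Transferred model structures]\label{thm:transfer}
The category $\mathsf{A}$ has two combinatorial model structures whose fibrations are the surjections. Their weak equivalences are the $\iota$-equivalences and the $\kappa$-equivalences respectively. The first is transferred from $\Ch$, and every $\iota$-equivalence is a $\kappa$-equivalence.
\end{theorem}

\begin{proof}
Let $(\mathsf{C},\mathrm{B})$ be $(\Ch,\Bh)$ or $(\Cs,\Bs)$, and let $\mathrm{W}$ be the class of morphisms that $\mathrm{B}$ sends to quasi-isomorphisms. Let $\mathrm{J}$ be the set of free extensions of the initial object $\Cob0$ by a shifted regular representation of some $\Sy_n$. The morphisms with the RLP against $\mathrm{J}$ are the surjections, and relative $\mathrm{J}$-cell complexes are free extensions. Let $\mathrm{I}$ be the union of $\mathrm{J}$ and of the image under $\Cob$ of a generating set of injections of $\mathsf{C}$.

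Surjections have the RLP against all free extensions, since graded $\Sy$-modules are projective. By Lemma \ref{lem:acyclic}, $\mathrm{B}$ sends surjections to morphisms with the RLP against acyclic injections. Applied to $\PP\to0$, this shows that $\mathrm{B}\PP$ is always fibrant. Theorem \ref{thm:RiL} in the first case, and Proposition \ref{prop:acyclicfib} in the second, now show that the morphisms with the RLP against $\mathrm{I}$ are exactly the surjections in $\mathrm{W}$.

By Proposition \ref{prop:retraction}, the retractions $\rho$ are among them. So free extensions lie in $\mathrm{W}$. All the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hovey} hold for $(\mathrm{W},\mathrm{I},\mathrm{J})$.

The elements of $\mathrm{J}$ are images under $\Cob$ of acyclic injections of homotopy cooperads. Hence $f$ is surjective if and only if $\Bh f$ is a fibration, and the first structure is the transferred one. Both structures have the same acyclic cofibrations. An acyclic fibration of the first is an acyclic fibration of the second, by their lifting properties. Factoring an $\iota$-equivalence gives the last claim.
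\end{proof}

\begin{Remark}\label{rem:charp}
In characteristic $p>0$, there is no model structure whose fibrations are the surjections and for which $\Cob$ sends injections of strict cooperads to cofibrations. Take for $\PP$ the trivial representation $\kk\mu$ in arity $p$ and degree $0$, with zero structure, and take $U=\kk u$ in arity $0$ and degree $0$. Then $\rho$ would be an acyclic fibration, and lifting would make every nullary cycle in its kernel a boundary. This fails for $\mu(u,\dots,u)$.
\end{Remark}

\section{The complete Bar-Cobar adjunction is a Quillen equivalence}\label{sec:equivalence}
The goal of this section is to show that the counit $\xi:\Cob\Bh\PP\to\PP$ is an acyclic fibration. Fix a curved absolute operad $\PP$ and put $W=V_{\Bh\PP}$. For a map $\varphi$ between modules of generators, $\varphi_*$ denotes the induced graded morphism. The first lemma is modeled on the unique solvability of guarded recursive equations in terminal coalgebras \cite{AAMV}.

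\begin{lemma}[Recursion]\label{lem:recursion}
Let $Y$ be a graded $\Sy$-module, and let $a:Y\to\PP$ and $e:Y\to\Dec(Y\oplus W)$ be maps of degrees $0$ and $-1$. There is a unique degree zero map $\varphi:Y\to W$ such that
\[
\xi\varphi=a\qquad\text{and}\qquad(d\varphi)_\dec=(\varphi,\id_W)_*\,e~.
\]
\end{lemma}

\begin{proof}
Suppose first that $e$ takes values in $\Dec(Y)$. By a change of generators, $(\Cob0)\langle Y\rangle$ is freely generated by $\nu$ and by the elements $y$ and $dy-e(y)$, for $y\in Y$. This identifies it with $\Cob\D$ for a homotopy cooperad $\D$. A morphism $\Cob\D\to\Cob\Bh\PP$ is an arbitrary degree zero map $\varphi$ defined on $Y$. It comes from a morphism $\D\to\Bh\PP$ exactly when $\varphi(Y)\subset W$ and $(d\varphi)_\dec=\varphi_*e$. By adjunction, composition with $\xi$ is a bijection from these morphisms to $\Hom(\Cob\D,\PP)$, that is, to the maps $a:Y\to\PP$.

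In general, apply this case to $Y\oplus W$, using the maps $\xi$ and $w\mapsto(dw)_\dec$ on $W$. By uniqueness, the solution restricts to the identity on $W$.
\end{proof}

\begin{Proposition}\label{prop:counit}
The counit $\xi$ has the RLP against $\Cob\C\to\Cob\D$ for every injection $\C\to\D$ of homotopy cooperads.
\end{Proposition}

\begin{proof}
Write $V_\D=V_\C\oplus Y$. Let $f:\Cob\C\to\Cob\Bh\PP$ and $g:\Cob\D\to\PP$ form a commutative square. Let $F:\Cob\D\to\T(Y\oplus W\oplus\nu)$ be the graded morphism which is $f$ on $\Cob\C$ and the identity on $Y$. Apply Lemma \ref{lem:recursion} to $a=g|_Y$ and $e(y)=(Fdy)_\dec$. We obtain $\varphi:Y\to W$, and $\Phi=(\varphi,\id)_*F$ is a graded lift of the square. Its defect $\delta$ vanishes on $\Cob\C$, satisfies $\xi\delta=0$, and sends $Y$ into $W$ by the choice of $e$. It remains to show that $\delta|_Y=0$.

Consider the derivation
\[
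D:\Cob\D\longrightarrow\T(s^{-1}Y\oplus W\oplus\nu)
\]
along $\Phi$ which vanishes on $\Cob\C$ and sends $y$ to $s^{-1}y$. Define $\psi:s^{-1}Y\to W$ by $\psi(s^{-1}y)=\delta y$, so that $\delta=(\psi,\id)_*D$. Put $e'(s^{-1}y)=-(Ddy)_\dec$. By \eqref{eq:defect},
\[
\xi\psi=0\qquad\text{and}\qquad(d\psi)_\dec=(\psi,\id)_*\,e'~.
\]
Every tree occurring in $e'$ has a vertex labeled in $s^{-1}Y$, so the zero map solves the same equations. By uniqueness in Lemma \ref{lem:recursion}, $\psi=0$.
\end{proof}

\begin{theorem}\label{thm:equivalence}
Endow $\Op$ and $\Opc$ with the $\iota$-equivalences. In both cases $\Cob\dashv\Bh$ is a Quillen equivalence, and completion is a Quillen equivalence between the two categories. For $\PP=\Cob\C$, the map $\lambda_\PP$ is a quasi-isomorphism. In particular, a morphism $f:\Cob\C\to\Cob\D$ is an $\iota$-equivalence if and only if $\Ind f$ is a quasi-isomorphism.
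\end{theorem}

\begin{proof}
All cooperads are cofibrant and all operads are fibrant. The counit is an acyclic fibration by Proposition \ref{prop:counit}. Let $\eta:\C\to\Bh\Cob\C$ be the unit. From $\xi\circ\Cob\eta=\id$ we get that $\Cob\eta$ is an $\iota$-equivalence and that $\lambda_{\Cob\C}$ is a retraction of $s^{-1}\eta$. So $\eta$ is injective, and $\Cob\eta$ is an acyclic cofibration. It is therefore a retract of a free extension $\Cob\C\to(\Cob\C)\langle U\rangle$. Applying $\Ind$, we see that $s^{-1}\eta$ is a retract of the quasi-isomorphism $V_\C\to V_\C\oplus U\oplus dU$. Hence $\eta$ and $\lambda_{\Cob\C}$ are quasi-isomorphisms.

The inclusion of complete operads preserves fibrations and weak equivalences. So completion is left Quillen, and it is a Quillen equivalence by two-out-of-three. The last claim follows from the naturality of $\lambda$.
\end{proof}

\section{Comparison of the two model structures}\label{sec:comparison}
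In this section, we give the counterexamples of Theorem \ref{C}. Let $Z$ be the graded vector space with basis $x_i$ in degree $0$ and $y_i$ in degree $-2$, for $i\geq2$. We regard the commutative algebra $A=\prod_{w\geq1}S^w(Z)$ as a complete absolute operad concentrated in arity one, and we put
\[
\vartheta=\sum_{i\geq2}y_ix_i^i\in A_{-2}~.
\]
Let $A_0$ and $A_\vartheta$ be the curved absolute operads $(A,0,0)$ and $(A,0,\vartheta)$. In the terminology of Ananyan and Hochster \cite{AH}, the next lemma says that $\vartheta$ has infinite strength.

\begin{lemma}\label{lem:strength}
The series $\vartheta$ is not a finite sum of products of two elements of $A$.
\end{lemma}

\begin{proof}
Suppose that $\vartheta=\sum_{j=1}^ra_jb_j$. We may assume that $|a_j|=0$ and $|b_j|=-2$. Set $x_i=0$ for $i>r+2$ and take the coefficient of $y_i$. This shows that the proper ideal $(a_1,\dots,a_r)$ of $\kk[[x_2,\dots,x_{r+2}]]$ contains $x_i^i$ for $2\leq i\leq r+2$. It has height $r+1$, contradicting Krull's height theorem.
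\end{proof}

Let $(L,d,\theta)$ be a curved absolute operad with $L=\T(W)$ concentrated in arity one. Adjoin to it $\nu$ and a generator $\tau$ of arity one and degree $-1$, and put
\[
d^+x=dx+[\tau,x]\quad(x\in L)~,\qquad d^+\tau=\nu-\theta+\tau^2~,\qquad d^+\nu=0~.
\]
A direct computation gives $(d^+)^2=[\nu,-]$. The result $L^+$ is the complete Cobar construction of a homotopy cooperad. Sending $\tau$ to $0$ and $\nu$ to $\theta$ defines a morphism $L^+\to L$. If $d=0$ and $\theta=0$, this cooperad is strict: it is the coalgebra $\kk\oplus sW$ in which $sW$ is primitive.

\begin{theorem}\label{thm:comparison}
The following statements hold.
\begin{enumerate}
\item The morphism $\Cob0\to A_\vartheta$ is a $\kappa$-equivalence and is not an $\iota$-equivalence.
\item For the strict cooperad $\C=\kk\oplus sZ$, the unit $\C\to\Bs\Cob\C$ is not a quasi-isomorphism.
\end{enumerate}
\end{theorem}

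\begin{proof}
(1) Let $\X$ be a strict cooperad with a morphism $\alpha:\Cob\X\to A_\vartheta$, and let $c\in\X(1)_0$ be a cycle. The equation $\alpha(ds^{-1}c)=0$ expresses $\epsilon(c)\vartheta$ as a finite sum of products. So $\epsilon(c)=0$ by Lemma \ref{lem:strength}. The counit of $\X$ thus vanishes in homology, and the counit axiom shows that $\X$ is acyclic. This applies to $\Bs A_\vartheta$ and to $\Bs\Cob0$, so the morphism is a $\kappa$-equivalence.

By Theorem \ref{thm:equivalence}, $\Bh\Cob0$ is acyclic. On the other hand, Proposition \ref{prop:koszul} provides a morphism $L\to A_\vartheta$, where $L=\T(W)$ has $dW\subset F_2L$ and curvature in $F_2L$, which is surjective on indecomposables. The complex $\Ind\,L^+$ has zero differential and surjects onto $\Ind\,A_\vartheta=Z$. This surjection factors through $\lambda_{A_\vartheta}$, so $\Bh A_\vartheta$ is not acyclic.

(2) Put $\X=\Bs\Cob\C$ and let $\zeta:\Cob\X\to\Cob\C=\T(Z)^+$ be the counit. Let $z$ have degree $-2$. Sending $\tau$ to $\tau$ and $z$ to the series $\sum_iy_ix_i^i$ of $\T(Z)$ defines a morphism $\T(\kk z)^+\to\T(Z)^+$. Its source is the complete Cobar construction of a strict cooperad. By adjunction, there is a cycle $z'\in V_\X$ with $\zeta(z')=\sum_iy_ix_i^i$. In particular, $\Ind\,\zeta$ kills $z'$.

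If the unit were a quasi-isomorphism, so would be its retraction $\Ind\,\zeta$, and we would have $z'=d_1v$ for some $v\in V_\X$. Apply the composite $\Cob\X\to\T(Z)^+\to A_0$ to the equation $dv=z'+(dv)_\dec$. The left side and $\nu$ are sent to zero, and $z'$ is sent to $\vartheta$. Since $\X$ is strict, this contradicts Lemma \ref{lem:strength}.
\end{proof}

\section{Application: rectification of cooperads with finite homology}\label{sec:finite}
In this section, we show that the two complete Bar constructions agree under a finiteness condition. The duality square of \cite{RiL} reduces this to a statement on finite approximations of cofibrant operads. We use the projective model structures on dg unital operads and on their algebras \cite{Hinich}.

\subsection{Finite approximations of a cofibrant operad}
The following proof is a relative version of the transfer of algebra structures through endomorphism operads of diagrams \cite{BM}.

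\begin{lemma}\label{lem:approx}
Let $\R$ be a cofibrant dg unital operad with finite homology, let $\R\to\Q$ be a morphism to a finite dg unital operad, and let $n\geq0$. There is a factorization $\R\to\Q'\to\Q$, with $\Q'$ finite, such that $H\R(n)\to H\Q'(n)$ is injective and such that $H\R(n)$ and $H\Q'(n)$ have the same image in $H\Q(n)$.
\end{lemma}

\begin{proof}
Let $X_\R=\bigoplus_{S\subset\{1,\dots,n\}}\R(S)$ be the free $\R$-algebra on degree zero cycles $t_1,\dots,t_n$, modulo the monomials with a repeated variable. Define $X_\Q$ likewise. Factor $X_\R\to X_\Q$, in $\R$-algebras, as a quasi-isomorphism $X_\R\to X$ followed by a surjection. The kernel $K$ of this surjection has finite dimensional homology, so it contains an acyclic subcomplex $K'$ of finite codimension. Then $M=X/K'$ is finite dimensional, and $q:X\to M$ is a quasi-isomorphism over $X_\Q$.

For a surjection of complexes $p:Y\to X_\Q$, consider the operad
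\[
E_Y(m)=\{(a,f)\in\Q(m)\times\Hom(Y^{\otimes m},Y)~|~pf=a\,p^{\otimes m}\}~.
\]
It surjects onto $\Q$. Let $E\subset E_X$ be the sub-operad on which $f$ descends to $M$. The morphism $E\to E_M$ is surjective, with kernel $\Hom(X^{\otimes m},K')$ in arity $m$. The inclusion $E\subset E_X$ has cokernel $\Hom(\ker q^{\otimes m},K/K')$. Both complexes are acyclic. So $E\to E_X$ is a weak equivalence between fibrant operads over $\Q$, and the action $\R\to E_X$ is homotopic over $\Q$ to a morphism with values in $E$. Put $\Q'=E_M$, with the resulting morphism from $\R$.

Evaluation at $t_1,\dots,t_n$ gives chain maps $E_X(n)\to X$ and $\Q'(n)\to M$, which are compatible on $E(n)$. Hence $H\R(n)\to H\Q'(n)\to HM\cong HX_\R$ is the inclusion of a summand. This gives the injectivity. Moreover, $\Q'(n)\to\Q(n)\subset X_\Q$ factors through $M$. So the image of $H\Q'(n)$ in $H\Q(n)$ lies in that of $HX_\R$, hence in that of $H\R(n)$.
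\end{proof}

\subsection{Rectification}

\begin{theorem}\label{thm:finite}
If $\Bh\PP$ has finite homology, then $\Bs\PP\to\Bh\PP$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
\textit{Reduction to a finite cooperad.} Both functors send $\iota$-equivalences to quasi-isomorphisms, so we may replace $\PP$ by $\Cob\Bh\PP$. Write its generators as $V\oplus U\oplus d_1U$, where $d_1V=0$ and $d_1$ is injective on $U$. Then $V$ is finite. After a change of generators, $\PP=\T(V\oplus U\oplus dU\oplus\nu)$. Let $\pi$ be the projection onto $\T(V\oplus\nu)$, and endow the target with the derivation given by $\pi d$ on generators. Since $d^2u=[\nu,u]$, the map $\pi$ commutes with the derivations. It is an $\iota$-equivalence by Theorem \ref{thm:equivalence}. So we may assume that $\PP=\Cob\D$ with $\D$ finite. By the same theorem, it remains to show that the chain map $\Bs\PP\to\D$ induced by the counit is a quasi-isomorphism.

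\textit{Duality.} The sum $\mathcal{K}=\bigoplus_{w\geq1}\mathscr{T}_w(V_\D\oplus\nu)^*$ is a conilpotent curved cooperad with $\mathcal{K}^*=\PP$. Let $\R=\Omega\mathcal{K}$ be its Cobar construction. It is the free unital operad on $s^{-1}\mathcal{K}$, with the differential induced by the coderivation, the decompositions and the curvature of $\mathcal{K}$, and it is cofibrant \cite{LG}. By \cite[Theorem 8.9]{RiL}, morphisms of strict cooperads $\C\to\Bs(\mathcal{K}^*)$ correspond naturally to morphisms of dg operads $\R\to\C^*$. Both are given by the same pairing between $\C$ and $\mathcal{K}$. The composite $\C\to\Bs\PP\to\D$ is therefore the transpose of the restriction of $\R\to\C^*$ to the subcomplex $\D^*=s^{-1}V_\D^*$.

The inclusion $\D^*\subset\R$ is a quasi-isomorphism. Indeed, $\R$ is spanned by the unit and by trees labeled in $(V_\D\oplus\nu)^*$ with a set of cut internal edges. Filter it by the number of vertices. On the associated graded, the differential is the sum of a linear part and of a part which cuts one more edge. On a tree with at least two vertices, the second part is the augmented cochain complex of a simplex. This is acyclic, and stays so after taking coinvariants under automorphisms. So $\R$ is quasi-isomorphic to its subcomplex $\D^*\oplus\kk s^{-1}\nu^*\oplus\kk\,\id$. Modulo $\D^*$, the differential sends $s^{-1}\nu^*$ to $\pm\id$.

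\textit{Conclusion.} Fix an arity $n$. Lemma \ref{lem:approx}, applied to $\Q=0$, gives a morphism $(\Q')^*\to\Bs\PP$ whose composite to $\D$ is surjective on homology in arity $n$. This proves surjectivity.

Let $c\in\Bs\PP(n)$ be a cycle which becomes a boundary in $\D$. By Lemma \ref{lem:presentable} it lies in a finite sub-cooperad $\Q^*$, which corresponds to a morphism $\R\to\Q$. As a linear form on $H\Q(n)$, the class of $c$ vanishes on the image of $H\R(n)$. With $\Q'$ as in Lemma \ref{lem:approx}, it then vanishes on $H\Q'(n)$. So $c$ becomes a boundary in $(\Q')^*$. The inclusion $\Q^*\subset\Bs\PP$ factors through $(\Q')^*$, hence $c$ is a boundary.
\end{proof}

\begin{Corollary}\label{cor:finite}
The unit $\C\to\Bs\Cob\C$ is a quasi-isomorphism for every strict cooperad with finite homology. On objects with finite homology, the inclusion $\Cs\subset\Ch$ becomes an equivalence after localization at the quasi-isomorphisms, with inverse $\Bs\Cob$.
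\end{Corollary}

\begin{proof}
For a homotopy cooperad $\C$ with finite homology, Theorems \ref{thm:equivalence} and \ref{thm:finite} give natural quasi-isomorphisms $\C\to\Bh\Cob\C\leftarrow\Bs\Cob\C$. If $\C$ is strict, the first one factors through the second one by the strict unit, which is therefore a quasi-isomorphism.
\end{proof}

\appendix
\section{A curved Koszul resolution}
We keep the notation of Section \ref{sec:comparison}. The goal of this appendix is to deform the Koszul resolution of $A$ along $\vartheta$. In finitely many variables, this deformation is dual to the $\mathcal{A}_\infty$-structure on an exterior algebra that Dyckerhoff \cite{Dyc} associates with a potential.

\begin{Proposition}\label{prop:koszul}
There are a curved absolute operad $L=(\T(W),d,\theta)$ concentrated in arity one, with $dW\subset F_2L$ and $\theta\in F_2L$, and a morphism $\pi:L\to A_\vartheta$ which is surjective on indecomposables.
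\end{Proposition}

\begin{proof}
Let $W=\bigoplus_{j\geq0}W_j$, with $W_j=s^{-1}S^{j+1}(sZ)$, generate the Koszul resolution of the symmetric algebra on $Z$, and let $\partial$ be its quadratic differential \cite[Chapter 3]{LV}. Give $W_j$ syzygy degree $j$ and weight $j+1$. The length of a word is then its weight minus its syzygy degree. Let $\pi:\T(W)\to A$ be the identity on $W_0=Z$ and zero on the other generators. The series of syzygy degree $j$ form a space $L_j$, which is the product of its weight components. Since the symmetric algebra is Koszul, the sequence
\begin{equation}\label{eq:koszul}
\cdots\xrightarrow{\partial}L_1\xrightarrow{\partial}L_0\xrightarrow{\pi}A\to0
\end{equation}
is exact, and so is its part of weight at least $m$, for every $m$. Note also that $\T(W)$ has trivial center, because a series commuting with $x_2$ and $x_3$ is zero.

Put $d_0=\partial$. For $k\geq1$ we construct an element $\theta_k\in L_{2k-2}$ of degree $-2$ and weight at least $3k$, and a derivation $d_k$ of degree $-1$ which raises the syzygy degree by $2k-1$ and the weight by at least $3k$, such that
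\begin{equation}\label{eq:order}
\sum_{a+b=k}d_ad_b=[\theta_k,-]~.
\end{equation}
Assume this done below $k$, and put $O_k=\sum_{a=1}^{k-1}d_ad_{k-a}$ and $u_k=\sum_{a=1}^{k-1}d_a\theta_{k-a}$. For $D=d_0+\dots+d_{k-1}$, the part of the identity $[D,D^2]=0$ which raises the syzygy degree by $2k-3$ reads
\[
[\partial,O_k]=-[u_k,-]~.
\]
Hence $\partial u_k$ is central, and so $\partial u_k=0$. For $k=1$, let $\theta_1=\sum_iy_ix_i^i\in L_0$. For $k\geq2$, the cycle $u_k$ has positive syzygy degree, and \eqref{eq:koszul} provides $\theta_k$ with $\partial\theta_k=-u_k$.

The derivation $\beta=[\theta_k,-]-O_k$ commutes with $\partial$. It satisfies $\pi\beta=0$: for $k=1$ because $A$ is commutative, and for $k\geq2$ because $\beta$ raises the syzygy degree. We define $d_k$ on a basis of $W_j$, by induction on $j$, by solving
\[
\partial d_kw=\beta w-d_k\partial w~.
\]
The right side is already defined, and it is a cycle in the kernel of $\pi$. So \eqref{eq:koszul} gives a solution of the required weight. Then $[\partial,d_k]=\beta$, which is \eqref{eq:order}.

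The derivation $d_k$ raises the length by at least $k+1$, and $\theta_k$ has length at least $k+2$. So $d=\sum_kd_k$ and $\theta=\sum_k\theta_k$ converge, and $dW$ and $\theta$ lie in $F_2L$. By \eqref{eq:order}, $d^2=[\theta,-]$. Since $[d\theta,-]=[d,d^2]=0$, we get $d\theta=0$. Finally $\pi d=0$ and $\pi\theta=\vartheta$.
\end{proof}

\end{document}
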